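\documentclass[11pt, reqno]{amsart}
\usepackage{amssymb, amsmath}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{construction}[theorem]{Construction}
\numberwithin{equation}{section}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\Oh}{\mathcal{O}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Sodd}{S_{\mathrm{odd}}}
\newcommand{\Seven}{S_{\mathrm{even}}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Bs}{Bs}
\DeclareMathOperator{\Res}{Res}
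\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\td}{td}

\begin{document}
\title[Fano manifolds of degree one]{On Fano manifolds of degree one and
$\Delta$-genus one}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Fujita's classification of polarized manifolds of $\Delta$-genus one leaves
open the case of degree one. We settle this case for Fano manifolds of every
dimension $n \geq 3$. They are all weighted complete intersections, and their
deformation families correspond bijectively to the complete intersection
numerical semigroups of genus between $1$ and $n/2$. Without the Fano
assumption, we give a sharp bound on the dimension, in terms of the sectional
genus, beyond which the Picard number is one.
\end{abstract}
\maketitle

\section{Introduction}

One of the oldest ways to classify projective varieties is to begin with
those whose degree is smallest relative to their number of linear forms.
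Fujita extended this approach to an arbitrary ample line bundle $L$ on a
projective manifold $X$ of dimension $n$ by means of the $\Delta$-genus
\[
    \Delta(X,L) := n + L^n - h^0(X,L),
\]
which is never negative (see \cite{tF90}). The pairs with $\Delta = 0$ are
completely known. Those with $\Delta = 1$ are the subject of the series
\cite{tF80, tF81, tF84}. They are del Pezzo manifolds when $L^n \geq 3$ and
double covers of $\PP^n$ when $L^n = 2$.

The case $\Delta = L^n = 1$ was left open. Here $|L|$ has a single base
point, and $X$ is swept out by curves through that point whose genus $g$ can
be arbitrarily large. In \cite{tF84} Fujita treats the manifolds for which
these curves are hyperelliptic, which covers $g \leq 2$. As far as we know,
no classification has been given for $g \geq 3$ without that assumption. In
this paper we solve the problem for all Fano manifolds of dimension
$n \geq 3$, or equivalently in the range $n \geq 2g$. We prove that the
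curves all have the same Weierstrass semigroup $S$ at the base point, and
that the ring $\CC[S]$ is a complete intersection. If its generators have
degrees $w_0, \ldots, w_r$ and its relations have degrees
$d_1, \ldots, d_r$, then $X$ is a complete intersection
\[
    X_{d_1, \ldots, d_r} \subseteq \PP(1^n, w_0, \ldots, w_r).
\]
Conversely, each complete intersection semigroup of genus $1 \leq g \leq n/2$
gives exactly one family. Together with Fujita's results, this completes the
classification of Fano manifolds of $\Delta$-genus one. We do not classify
the manifolds with $n < 2g$, none of which is Fano.

We proceed in the following order. Section~\ref{S:conventions} collects
terminology, and Section~\ref{S:curves} recalls Fujita's description of the
curves through the base point. In Section~\ref{S:picard} we show that $X$ has
Picard number one as soon as $n \geq g+2$, and that this bound is sharp. In
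Section~\ref{S:rings} we compare the section ring of $X$ with $\CC[S]$ and
construct the families. The remaining task is to show that $\CC[S]$ is a
complete intersection. In Section~\ref{S:laurent} we prove that, if it is
not, then the curves have maximal variation in moduli. This step rests on
Pinkham's idea \cite{hP74} of viewing a pointed curve as a deformation of a
monomial curve, and it disposes of the case $n > 2g$.
Section~\ref{S:degen} prepares for the case $n = 2g$, in which $X$ has index
one. There we use theorems of Kontsevich and Zorich \cite{KZ03} and of
Bainbridge, Chen, Gendron, Grushevsky and M\"oller \cite{BCGGM} to produce
limit curves that are too singular to occur. The main result,
Theorem~\ref{T:main}, is proved in Section~\ref{S:main}.
Section~\ref{S:final} discusses the range $n < 2g$, and the appendix lists
all the families of dimension at most $15$.

\section{Conventions and notation}\label{S:conventions}

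The ground field is $\CC$. A \emph{polarized manifold} $(X,L)$ is a
connected nonsingular projective variety together with an ample line bundle.
If $n = \dim X$, its \emph{sectional genus} $g$ is defined by
$2g-2 = (K_X + (n-1)L) \cdot L^{n-1}$.

\begin{definition}\label{D:type}
We say that $(X,L)$ has \emph{type $(n,g)$} if it has dimension $n \geq 3$
and sectional genus $g$, and if $L^n = 1$ and $h^0(X,L) = n$.
\end{definition}

The last two conditions say that the degree and the $\Delta$-genus are both
one. For such a pair we have
\begin{equation}\label{Eq:KL}
    K_X \cdot L^{n-1} = 2g-1-n.
\end{equation}

A \emph{numerical semigroup} is a submonoid $S \subseteq \NN$ with finite
complement. The elements of $\NN \setminus S$ are its \emph{gaps}, and their
number $g$ is its \emph{genus}. We call $S$ \emph{symmetric} if, for every
integer $k$, exactly one of $k$ and $2g-1-k$ lies in $S$. We write
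\[
    \CC[S] := \bigoplus_{s \in S} \CC\, t^{-s}, \qquad \deg t^{-s} = s.
\]

\begin{definition}\label{D:ci}
Let $w_0, \ldots, w_r$ be the minimal generators of $S$. We say that $S$ is
a \emph{complete intersection} if the map $y_i \mapsto t^{-w_i}$ induces an
isomorphism
\begin{equation}\label{Eq:pres}
    \CC[y_0, \ldots, y_r]/(F_1, \ldots, F_r) \cong \CC[S]
\end{equation}
for some weighted homogeneous polynomials $F_1, \ldots, F_r$.
\end{definition}

By the graded Nakayama lemma, this holds if and only if the curve
$\Spec \CC[S]$ is a local complete intersection.

Let $C$ be an integral projective curve of arithmetic genus $g$, and let
$p \in C$ be a nonsingular point. The pole orders at $p$ of the nonzero
regular functions on $C \setminus \{p\}$ form the \emph{Weierstrass
semigroup} of $(C,p)$, which has genus $g$. We call $(C,p)$
\emph{subcanonical} if $\omega_C \cong \Oh_C((2g-2)p)$. In that case the
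Weierstrass semigroup is symmetric by the Riemann--Roch theorem.

\begin{remark}\label{R:small}
A symmetric semigroup of genus $g$ is determined by its elements less than
$g$. Hence those with $1 \leq g \leq 3$ are $\langle 2,3 \rangle$,
$\langle 2,5 \rangle$, $\langle 2,7 \rangle$ and $\langle 3,4 \rangle$.
Every semigroup with two generators is a complete intersection. So is
$\langle 4,5,6 \rangle$, with relations $y_1^2 - y_0y_2$ and $y_2^2 - y_0^3$,
and so is $\langle 4,6,7 \rangle$, with relations $y_1^2 - y_0^3$ and
$y_2^2 - y_0^2y_1$.
\end{remark}

\section{The curves through the base point}\label{S:curves}

Let $(X,L)$ have type $(n,g)$, and fix a basis $x_1, \ldots, x_n$ of
$H^0(X,L)$. For nonzero $a \in \CC^n$, let $C_a \subseteq X$ be the
subscheme defined by the equations $a_ix_j = a_jx_i$. It is cut out by $n-1$
sections of $L$, and it depends only on the point $[a] \in \PP^{n-1}$. The
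following facts are the starting point of \cite{tF84}.

\begin{lemma}\label{L:curves}
The base scheme of $|L|$ is a reduced point $p$. Every $C_a$ is an integral
local complete intersection curve of arithmetic genus $g$ that is
nonsingular at $p$, and $L|_{C_a} \cong \Oh_{C_a}(p)$. If
$\pi : \widetilde{X} \to X$ is the blow-up of $p$, then the $C_a$ are the
fibers of a flat morphism $f : \widetilde{X} \to \PP^{n-1}$, and the
exceptional divisor $\sigma$ is a section of $f$. The general $C_a$ is
nonsingular.
\end{lemma}

\begin{proof}
Fujita's inequality $\dim \Bs |L| < \Delta(X,L)$
(\cite[Theorem~4.2]{tF90}) shows that the $n$ sections $x_i$ cut out a
finite scheme. Its length is $L^n = 1$, so it is a reduced point $p$.

One more section of the ample bundle $L$ cuts $C_a$ down to $p$. Therefore
$C_a$ has dimension one, it is nonsingular at $p$, and
$L|_{C_a} \cong \Oh_{C_a}(p)$. In particular $C_a$ is a local complete
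intersection, and its genus is $g$ by adjunction. As $L \cdot C_a = 1$, the
curve is irreducible and generically reduced. It is Cohen--Macaulay, so it is
integral.

The blow-up is the subscheme of $X \times \PP^{n-1}$ given by
$a_ix_j = a_jx_i$, and we take $f$ to be the second projection. It is flat
because it is an equidimensional morphism of nonsingular varieties. The last
assertion is generic smoothness.
\end{proof}

\section{The Picard number}\label{S:picard}

In this section we show that, when $n$ is large, the sign of
\eqref{Eq:KL} determines whether $X$ is Fano.

\begin{proposition}\label{P:picard}
Let $(X,L)$ have type $(n,g)$. If $n \geq g+2$, then every divisor on $X$ is
numerically equivalent to an integer multiple of $L$.
\end{proposition}

\begin{proof}
Since $L^n = 1$, it suffices to show that a divisor $D$ with
$D \cdot L^{n-1} = 0$ is numerically trivial. Put $N := \pi^*D$. For every
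integer $k$, the line bundle $M_k := \Oh_{\widetilde{X}}(kN - \sigma)$ has
degree $-1$ on the fibers of $f$. The fibers are integral, so $h^0 = 0$ and
$h^1 = g$ on each of them. Thus $f_*M_k = 0$, and $V_k := R^1f_*M_k$ is
locally free of rank $g$. In particular $c_{g+1}(V_k) = 0$.

The Grothendieck--Riemann--Roch theorem gives
\[
    \ch(V_k) = -f_*\bigl(e^{kN-\sigma} \td(f)\bigr)
    \in H^*(\PP^{n-1}, \QQ),
\]
where $\td(f)$ is the relative Todd class. Hence $\ch_j(V_k)$ is a
polynomial in $k$ of degree at most $j+1$. The coefficient of $k^2$ in
$\ch_1(V_k)$ is $\beta := -\frac{1}{2} f_*(N^2)$.

By Newton's identities, $c_{g+1}$ is the sum of $\ch_1^{g+1}/(g+1)!$ and a
linear combination of products $\ch_{j_1} \cdots \ch_{j_l}$ with
$j_1 + \cdots + j_l = g+1$ and $l \leq g$. Such a product has degree at most
$g+1+l \leq 2g+1$ in $k$. The coefficient of $k^{2g+2}$ in $c_{g+1}(V_k)$ is
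therefore $\beta^{g+1}/(g+1)!$, and so $\beta^{g+1} = 0$.

Now $\beta$ is a multiple of the hyperplane class and $g+1 \leq n-1$, so
$\beta = 0$. The hyperplane class pulls back to $\pi^*L - \sigma$, and $N$
is trivial on $\sigma$. We conclude that
\[
    D^2 \cdot L^{n-2} = N^2 \cdot (\pi^*L - \sigma)^{n-2} = 0.
\]
The Hodge index theorem shows that $D$ is numerically trivial.
\end{proof}

The bound cannot be improved for any $g \geq 2$, as the following
hyperelliptic manifolds show (cf.\ \cite{tF84}).

\begin{example}\label{E:sharp}
Let $3 \leq n \leq g+1$, and let $V \subseteq \PP(1^{n+1}, g+1)$ be given by
$z^2 = \Phi(x_0, \ldots, x_n)$, where $\Phi$ is a general form of degree
$2g+2$ that is monic in $x_0$. The forms $x_1, \ldots, x_n$ cut out two
reduced points $p$ and $q$ of $V$. Let $X$ be the blow-up of $q$, and let $L$
be the pullback of $\Oh_V(1)$ minus the exceptional divisor. Then $L^n = 1$,
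$h^0(X,L) = n$ and $\Bs |L| = \{p\}$.

We can write uniquely
\[
    \Phi = \Psi^2 + \sum_{j=0}^{g} \rho_j(x_1, \ldots, x_n)\, x_0^j
\]
with $\Psi$ monic of degree $g+1$ in $x_0$. The curve $C_a$ is a double cover
of a line, of genus $g$, and it is reducible only if
$\rho_0(a) = \cdots = \rho_g(a) = 0$. This never happens, because the
$\rho_j$ are $g+1$ general forms on $\PP^{n-1}$. An irreducible curve of
$L$-degree zero would lie in some $C_a$ and miss $p$, so there is none. A
line bundle with finite base locus is semiample by Zariski's theorem, and it
follows that $L$ is ample. Thus $(X,L)$ has type $(n,g)$ and Picard number at
least two.
\end{example}

\section{Section rings and numerical semigroups}\label{S:rings}

We write $R := \bigoplus_{k \geq 0} H^0(X,kL)$ for the section ring of
$(X,L)$, and we abbreviate the ideal $(x_1, \ldots, x_n)$ to $(x)$.

\begin{proposition}\label{P:ring}
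Let $(X,L)$ have type $(n,g)$ with $n \geq 2g$.
\begin{enumerate}
    \item The manifold $X$ is Fano, $\Pic X = \ZZ L$, and
    $K_X = (2g-1-n)L$.
    \item The pointed curves $(C_a,p)$ are subcanonical, and they all have
    the same Weierstrass semigroup $S$. Moreover $g \geq 1$.
    \item The sequence $x_1, \ldots, x_n$ is regular on $R$, and
    $R/(x) \cong \CC[S]$ as graded rings.
\end{enumerate}
\end{proposition}

\begin{proof}
The inequalities $n \geq 3$ and $n \geq 2g$ imply $n \geq g+2$. By
Proposition~\ref{P:picard} and \eqref{Eq:KL}, the divisor $-K_X$ is
numerically equivalent to $(n+1-2g)L$, so it is ample. Numerical and linear
equivalence agree on a Fano manifold, and this proves (1). Adjunction then
gives $\omega_{C_a} \cong \Oh_{C_a}((2g-2)p)$.

Kodaira vanishing yields $H^i(X,kL) = 0$ for $0 < i < n$ and all
$k \in \ZZ$. Hence $R$ is Cohen--Macaulay of dimension $n+1$. The quotient
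$R/(x)$ has dimension one, so the $x_i$ form a regular sequence.

Fix $a$, and change the basis so that $C_a$ is given by
$x_1 = \cdots = x_{n-1} = 0$. The Koszul resolution of $\Oh_{C_a}$ and the
vanishing above show that
\begin{equation}\label{Eq:restrict}
    R/(x_1, \ldots, x_{n-1}) \cong
    \bigoplus_{k \geq 0} H^0(C_a, \Oh(kp)).
\end{equation}
On the right, $x_n$ acts as the inclusion of each summand in the next.
Taking leading terms of Laurent expansions at $p$ therefore identifies
$R/(x)$ with $\CC[S]$, where $S$ is the Weierstrass semigroup of $(C_a,p)$.
The graded ring $R/(x)$ does not depend on $a$, so neither does $S$.
Finally, $R/(x)$ vanishes in degree one, so $1$ is a gap.
\end{proof}

We call $S$ the \emph{semigroup of $X$}. The next lemma goes in the opposite
direction.

\begin{lemma}\label{L:converse}
Let $n \geq 3$, and let $A = \bigoplus_{k \geq 0} A_k$ be a finitely
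generated Cohen--Macaulay $\CC$-algebra of dimension $n+1$. Suppose that
$x_1, \ldots, x_n \in A_1$ satisfy $A/(x) \cong \CC[S]$ as graded rings,
where $S$ has genus $g \geq 1$, and that $\Spec A$ is nonsingular wherever
some $x_i$ is nonzero. Then $(\Proj A, \Oh(1))$ is a polarized manifold of
type $(n,g)$ with section ring $A$.
\end{lemma}

\begin{proof}
The $x_i$ form a regular sequence, and $\Spec \CC[S]$ is nonsingular away
from the vertex. Hence $\Spec A$ is nonsingular away from the vertex, and $A$
is a normal domain. The group $\CC^*$ acts freely where some $x_i \neq 0$.
It also acts freely on the punctured curve $\Spec \CC[S] \setminus \{0\}$,
because $S$ generates $\ZZ$. So $\Proj A$ is nonsingular and $L := \Oh(1)$ is
an ample line bundle. Since $A$ has depth at least two, it is the section
ring of $L$.

As $1 \notin S$, the $x_i$ are a basis of $A_1$. They cut out the reduced
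point $p = \Proj \CC[S]$, so $L^n = 1$. The ring $A/(x_1, \ldots, x_{n-1})$
has depth two, so it is the section ring of the curve that it defines. That
curve therefore has Weierstrass semigroup $S$ at $p$, and its genus is $g$.
\end{proof}

\begin{construction}\label{Co:family}
Let $n \geq 3$, and let $S$ be a complete intersection semigroup of genus
$g \geq 1$. Fix a presentation \eqref{Eq:pres} and put $d_j := \deg F_j$.
Give $\PP(1^n, w_0, \ldots, w_r)$ the coordinates
$x_1, \ldots, x_n, y_0, \ldots, y_r$, and consider the equations
\begin{equation}\label{Eq:family}
    F_j(y) + G_j(x,y) = 0, \qquad 1 \leq j \leq r,
\end{equation}
where $G_j$ is a form of degree $d_j$ in the ideal $(x)$. We let $\X(S,n)$ be
the family of those subschemes \eqref{Eq:family} that are nonsingular on the
open set $U$ where some $x_i$ is nonzero.
\end{construction}

The second half of the next proposition is the familiar lifting of generators
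and relations from a hyperplane section (cf.\ \cite{sM75}).

\begin{proposition}\label{P:family}
The family $\X(S,n)$ is parametrized by a nonempty open subset of an affine
space, and its members, polarized by $\Oh(1)$, have type $(n,g)$. If
$n \geq 2g$, then they are, up to isomorphism, exactly the manifolds of type
$(n,g)$ with semigroup $S$.
\end{proposition}

\begin{proof}
Let $A$ be the graded ring defined by \eqref{Eq:family}. For any choice of
the $G_j$ we have $A/(x) = \CC[S]$, so $A$ is a complete intersection of
dimension $n+1$. The open set $U$ is nonsingular. The linear system spanned
by $F_j$ and the possible $G_j$ has no base points on $U$, since it contains
every $x_i^{d_j}$. By Bertini's theorem, a general choice of the $G_j$ gives
a member of $\X(S,n)$. Lemma~\ref{L:converse} applies to every member, and
its proof shows that the members are exactly the subschemes
\eqref{Eq:family} whose affine cone is nonsingular away from the vertex.
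This is an open condition. If $n \geq 2g$, the members have semigroup $S$ by
Proposition~\ref{P:ring}(3).

Now let $(X,L)$ have type $(n,g)$ and semigroup $S$, with $n \geq 2g$. Lift
the generators of $R/(x) = \CC[S]$ to homogeneous elements of $R$. By the
graded Nakayama lemma we obtain a surjection $\CC[x,y] \to R$, with kernel
$I$, say. Since the $x_i$ form a regular sequence on $R$, the quotient
$I/(x)I$ is the ideal $(F_1, \ldots, F_r)$ of $\CC[y]$. Applying Nakayama's
lemma again, we find that $I$ is generated by forms $F_j + G_j$ as in
\eqref{Eq:family}. Hence $X = \Proj R$ belongs to $\X(S,n)$.
\end{proof}

\section{Laurent expansions at the base point}\label{S:laurent}

In this section we attach to a subcanonical curve a list of numbers that
measures how far it is from the monomial curve $\Spec \CC[S]$. These numbers
are the coordinates of the Krichever map (cf.\ \cite{aP17}). They serve as an
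explicit substitute for Pinkham's deformation space \cite{hP74}.

Let $W \subseteq \CC((t))$ be a subspace such that the pole orders of its
nonzero elements form a numerical semigroup $S$. Then $W$ has a unique basis
of the form
\begin{equation}\label{Eq:basis}
    t^{-s} + \sum_{j \in \ZZ \setminus S,\ j < s} \gamma_{s,j}\, t^{-j},
    \qquad s \in S.
\end{equation}
We write $\gamma(W)$ for the list $(\gamma_{s,j})$. It determines $W$, and it
is zero precisely when $W = \CC[S]$.

\begin{definition}\label{D:adapted}
Let $(C,p)$ be subcanonical of genus $g \geq 1$, and let $\omega$ be a
section of $\omega_C$ with divisor $(2g-2)p$. An analytic coordinate $t$
centered at $p$ is \emph{adapted} if $t^{2g-2}dt$ is a constant multiple of
$\omega$. We put $\gamma(C,t) := \gamma(W)$, where $W$ is the ring of regular
functions on $C \setminus \{p\}$, expanded in $t$.
\end{definition}

The condition says that $t^{2g-1}$ is a multiple of $\int_p \omega$. Hence
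adapted coordinates exist, and any two are proportional. From
\eqref{Eq:basis} we find that
\begin{equation}\label{Eq:scale}
    \gamma_{s,j}(C, t/\lambda) = \lambda^{s-j} \gamma_{s,j}(C,t)
    \qquad \text{for } \lambda \in \CC^*.
\end{equation}

\begin{proposition}\label{P:poly}
Let $(X,L)$ have type $(n,g)$ with $n \geq 2g$, and let $S$ be its semigroup.
There is a list $P = (P_{s,j})$ of homogeneous polynomials on $\CC^n$, with
$P_{s,j}$ of degree $s-j$, such that for every $a \neq 0$
\[
    \{\gamma(C_a,t) \mid t \text{ adapted}\}
    = \{P(\lambda a) \mid \lambda \in \CC^*\}.
\]
\end{proposition}

\begin{proof}
By \eqref{Eq:scale}, it is enough to arrange that $\gamma(C_a,t) = P(a)$ for
one adapted coordinate on each $C_a$.

Let $e$ be a local analytic generator of $L$ at $p$. The functions
$u_i := x_i/e$ are coordinates on $X$ at $p$, and in these coordinates $C_a$
is the line $u = \tau a$. Let $\xi$ be the section of $L|_{C_a}$ with
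$x_i = a_i\xi$ for all $i$. Its divisor is $p$, and $\xi = \tau e$ near $p$.

Under an isomorphism $(2g-1-n)L \cong K_X$, the generator $e^{2g-1-n}$
corresponds to a form $\varphi(u)\, du_1 \wedge \cdots \wedge du_n$, and we
may assume that $\varphi(0) = 1$. The $n-1$ equations of $C_a$ are linear in
$u$. So the adjunction isomorphism $(2g-2)L|_{C_a} \cong \omega_{C_a}$, given
by the Poincar\'e residue, sends $\xi^{2g-2}$ to a nonzero constant multiple
of $\tau^{2g-2} \varphi(\tau a)\, d\tau$. Define an analytic function $\psi$
with $\psi(0) = 1$ by
\[
    \psi(u)^{2g-1} = (2g-1) \int_0^1 \theta^{2g-2} \varphi(\theta u)\,
    d\theta.
\]
Then $t := \tau \psi(\tau a)$ satisfies
$t^{2g-2}dt = \tau^{2g-2}\varphi(\tau a)\,d\tau$, so $t$ is adapted. Since
$\xi = t \cdot (e/\psi)$, replacing $e$ by $e/\psi$ allows us to assume that
$\tau = t$ on every $C_a$.

For each $s \in S$ there is, by \eqref{Eq:restrict}, a section
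$z_s \in H^0(X,sL)$ that does not vanish at $p$. Write $z_s = Z_s(u)e^s$, and
normalize so that $Z_s(0) = 1$. The function $z_s/\xi^s$ is regular on
$C_a \setminus \{p\}$, and its expansion is $t^{-s}Z_s(ta)$. The coefficient
of $t^{-j}$ in this series is a homogeneous polynomial of degree $s-j$ in
$a$. We reach the basis \eqref{Eq:basis} by eliminating the terms $t^{-s'}$
with $s' \in S$ and $s' < s$, in decreasing order of $s'$. Each step
subtracts $t^{-s'}Z_{s'}(ta)$ times a homogeneous polynomial of degree
$s-s'$ in $a$, so the coefficients keep the stated form.
\end{proof}

\begin{corollary}\label{C:finite}
In the situation of Proposition~\ref{P:poly}, suppose that $S$ is not a
complete intersection.
\begin{enumerate}
    \item Finitely many of the $P_{s,j}$ define a finite morphism from
    $\CC^n$ to an affine space.
    \item A pointed curve is isomorphic to $(C_a,p)$ for at most finitely
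    many $[a] \in \PP^{n-1}$.
\end{enumerate}
\end{corollary}

\begin{proof}
If $P(a) = 0$ for some $a \neq 0$, then
$C_a \setminus \{p\} \cong \Spec \CC[S]$. This is impossible because $C_a$ is
a local complete intersection. Hence finitely many of the $P_{s,j}$ have the
origin as their only common zero. They are homogeneous of positive degree, so
they define a finite morphism.

If $(C_b,p) \cong (C_a,p)$, then $P(\lambda b) = P(a)$ for some
$\lambda \in \CC^*$. For fixed $a$, part (1) leaves finitely many
possibilities for $\lambda b$, and this proves (2).
\end{proof}

\section{Degenerations of subcanonical curves}\label{S:degen}

Throughout this section $g \geq 4$. Let $\G_g \subseteq M_{g,1}$ be the locus
of nonsingular subcanonical pointed curves. It is the projectivization of the
stratum of abelian differentials with a single zero, which is a nonsingular
orbifold of dimension $2g$. Its components are known.

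\begin{theorem}[{\cite[Theorem~1]{KZ03}}]\label{T:KZ}
For $g \geq 4$ the locus $\G_g$ has exactly three irreducible components,
each of dimension $2g-1$. One of them consists of the hyperelliptic curves
marked at a Weierstrass point.
\end{theorem}

We will find a singular limit in each of the other two components. Define
symmetric semigroups of genus $g$ by
\begin{align*}
    \NN \setminus \Sodd &= \{1, \ldots, g-1,\ 2g-1\}, \\
    \NN \setminus \Seven &= \{1, \ldots, g-2,\ g,\ 2g-1\}.
\end{align*}

\begin{construction}\label{Co:limit}
We make one of the following two choices.
\begin{enumerate}
    \item In the \emph{odd case}, $\Gamma = \PP^1$ with affine coordinate
    $z$, the point $p$ is $\infty$, and $m = g$.
    \item In the \emph{even case}, $(\Gamma,p)$ is an elliptic curve with a
    nonzero holomorphic differential $dz$, and $m = g-1$.
\end{enumerate}
Let $B$ be the ring of regular functions on $\Gamma \setminus \{p\}$. Choose
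$v \in B$ with a pole of order $m$ at $p$ and with simple zeros
$q_1, \ldots, q_m$. In both cases the differential $\eta := dz/v^2$ has
divisor $(2g-2)p - 2\sum q_i$. Put
\[
    W := \{h \in B \mid h(q_1) = \cdots = h(q_m)
    \text{ and } \Res_p(h\eta) = 0\}.
\]
Next choose an elliptic curve $E$ with $m$ points, also denoted
$q_1, \ldots, q_m$, such that the classes $q_i - q_1$ for $i > 1$ are
linearly independent over $\ZZ$ in $\Pic^0 E$. Gluing $\Gamma$ to $E$ at the
points $q_i$ gives a stable pointed curve $(Y,p)$ of genus $g$.
\end{construction}

The singularity of $\Spec W$ is the elliptic $m$-fold point of \cite{dS11}.
We need only the following properties.

\begin{lemma}\label{L:W}
The pole orders at $p$ of the nonzero elements of $W$ form the semigroup
$\Sodd$ in the odd case and $\Seven$ in the even case. The space $W$ is a
subalgebra of $B$, and $\Spec W$ is a curve that has a point with $m$
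branches. If $m \geq 5$, it is not a local complete intersection.
\end{lemma}

\begin{proof}
We have $W = \CC \oplus \mathfrak{m}$, where $\mathfrak{m}$ consists of the
products $vb$ with $b \in B$ and $\Res_p(b\,dz/v) = 0$. Suppose that $b$ has
pole order $k$. Put $k_0 := m-1$ in the odd case and $k_0 := m+1$ in the even
case. The form $b\,dz/v$ is regular at $p$ if $k < k_0$, and it has a simple
pole if $k = k_0$. If $k > k_0$, we can cancel its residue by adding to $b$ a
multiple of a function of pole order $k_0$. So the pole orders in
$\mathfrak{m}$ are the numbers $m+k$, where $k \neq k_0$ is a pole order in
$B$. The pole orders in $B$ are $\NN$ in the odd case and
$\NN \setminus \{1\}$ in the even case. This gives the first assertion.

By the residue theorem, the condition on $b$ is a single linear condition on
the values $b(q_1), \ldots, b(q_m)$. Hence
$\mathfrak{m}^2 \subseteq v^2B \subseteq \mathfrak{m}$. It follows that $W$
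is a subalgebra of finite codimension in $B$, that $B$ is its normalization,
and that $q_1, \ldots, q_m$ are the points over the maximal ideal
$\mathfrak{m}$.

The element $v \in \mathfrak{m}$ has a simple zero on each branch, so the
multiplicity at $\mathfrak{m}$ is $m$. The map
$vb \mapsto (b(q_1), \ldots, b(q_m))$ sends $\mathfrak{m}/\mathfrak{m}^2$
onto a hyperplane of $\CC^m$, so the embedding dimension is at least $m-1$. A
complete intersection curve singularity of embedding dimension $e$ is defined
by $e-1$ equations of order at least two, so its multiplicity is at least
$2^{e-1}$. But $2^{m-2} > m$ for $m \geq 5$.
\end{proof}

The next statement is a special case of the description of the boundary of a
stratum in \cite{BCGGM}.

\begin{proposition}[{\cite[Theorem~1.3]{BCGGM}}]\label{P:BCGGM}
Let $(Y,p)$ be a stable pointed curve of genus $g$ with two nonsingular
components $E$ and $\Gamma \ni p$ that meet at $q_1, \ldots, q_m$. Suppose
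that $E$ has genus one and that $\Gamma$ carries a differential $\eta$ with
divisor $(2g-2)p - 2\sum q_i$. Then $(Y,p)$ lies in the closure of $\G_g$ in
$\overline{M}_{g,1}$.
\end{proposition}

In the language of \cite{BCGGM}, the form $\eta$ and a nonzero holomorphic
form on $E$ make up a twisted differential of type $(2g-2)$, with $E$ on the
upper level. The only global residue condition is
$\sum \Res_{q_i} \eta = 0$, and it holds by the residue theorem.

\begin{lemma}\label{L:limit}
Let $(Y,p)$ and $W$ be as in Construction~\ref{Co:limit}. Let
$Z \subseteq \G_g$ be a locally closed subset whose closure in
$\overline{M}_{g,1}$ contains $(Y,p)$, and suppose that all the curves in $Z$
have the same Weierstrass semigroup $S$.
\begin{enumerate}
    \item We have $S = \Sodd$ in the odd case and $S = \Seven$ in the even
    case.
    \item There are curves $C_l$ in $Z$ with adapted coordinates $t_l$ such
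    that $\gamma(C_l,t_l)$ converges entry by entry to $\gamma(W)$, where $W$
    is expanded in a suitable coordinate at $p$.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose a family of stable pointed curves over a nonsingular pointed curve
whose special fiber is $(Y,p)$ and whose other fibers lie in $Z$. Let $\Oh$ be
the local ring of the base at the special point, let $\varepsilon$ be a
uniformizer, and let $\mathcal{Y} \to \Spec \Oh$ be the resulting family. We
write $Y_\varepsilon$ for the nearby fibers and $p$ for the marked section.
The surface $\mathcal{Y}$ is normal, and at $q_i$ it has an analytic equation
$\alpha\beta = \varepsilon^{\nu_i}$.

We first find the limit of the differentials. The generic fiber has a
differential $\omega$ with divisor $(2g-2)p$. After multiplying $\omega$ by a
power of $\varepsilon$, we may assume that its divisor as a rational section
of the relative dualizing sheaf is $(2g-2)p + \kappa E$ for some integer
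$\kappa$. Then $\kappa E$ is Cartier, so each $k_i := \kappa/\nu_i$ is an
integer, and $\kappa E$ cuts out $\sum k_iq_i$ on $\Gamma$. Since
$E + \Gamma$ is principal, the line bundle of $\kappa E$ restricts to
$\Oh_E(-\sum k_iq_i)$ on $E$. The dualizing sheaf restricts to
$\Oh_E(\sum q_i)$, so $\sum (1+k_i)q_i$ is a principal divisor on $E$. Our
choice of points forces $k_i = -1$ for all $i$. Thus the differential
$\omega|_\Gamma$ has divisor $(2g-2)p - 2\sum q_i$, and we may assume that it
equals $\eta$. Taking a $(2g-1)$-th root of $(2g-1)\int_p \omega$, we obtain a
holomorphic function $t$ near $p$ that is a coordinate on each fiber and
satisfies $\omega = t^{2g-2}dt$.

We next find the limits of the functions. For a semigroup $T$ and
$k \geq 0$, let $\ell_k(T)$ be the number of elements of $T$ that are at most
$k$. Let $S_W$ be the semigroup of pole orders in $W$, and let
$W_k \subseteq W$ be the subspace of functions with pole order at most $k$.
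The $\Oh$-module
\[
    \Lambda_k := H^0(\mathcal{Y}, \Oh_{\mathcal{Y}}(kp))
\]
is free of rank $\ell_k(S)$, and $\Lambda_k/\varepsilon\Lambda_k$ embeds in
$H^0(Y, \Oh_Y(kp))$. An element of the latter space is constant on $E$. It is
therefore determined by its restriction to $\Gamma$, which takes the same
value at all the $q_i$. Moreover, for $h \in \Lambda_k$ the form $h\omega$
has no pole other than $p$ on the generic fiber. So $\Res_p(h\omega) = 0$
there, and hence also on the special fiber. We obtain embeddings
\begin{equation}\label{Eq:embed}
    \Lambda_k/\varepsilon\Lambda_k \hookrightarrow W_k,
\end{equation}
and in particular $\ell_k(S) \leq \ell_k(S_W)$ for all $k$.

In the odd case it follows that $S$ has no positive element less than $g$.
Since $S$ is symmetric, $S = \Sodd$.

In the even case $S$ has no positive element less than $g-1$, and we must
show that $g-1 \in S$. We use Mumford's parity argument \cite{dM71}. The
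space
\[
    Q := t^{-(2g-2)}\CC[[t]]/\CC[[t]]
\]
has dimension $2g-2$ and carries the nondegenerate symmetric form
$(h,h') \mapsto \Res(hh't^{2g-2}dt)$. The image $Q'$ of
$t^{-(g-1)}\CC[[t]]$ is a maximal isotropic subspace. For small
$\varepsilon \neq 0$, the image $Q_\varepsilon$ of
$H^0(Y_\varepsilon, \Oh((2g-2)p))$ has dimension $g-1$, and it is isotropic
by the residue theorem. For $k = 2g-2$ both sides of \eqref{Eq:embed} have
dimension $g$. Hence $Q_\varepsilon$ converges to the image $Q_0$ of
$W_{2g-2}$, which also has dimension $g-1$. In a continuous family of maximal
isotropic subspaces, the dimension of the intersection with $Q'$ has constant
parity. Now
\[
    \dim (Q_\varepsilon \cap Q') = \ell_{g-1}(S) - 1
    \quad \text{and} \quad
    \dim (Q_0 \cap Q') = \ell_{g-1}(\Seven) - 1 = 1.
\]
So $g-1 \in S$, and $S = \Seven$. This proves (1).

All the maps \eqref{Eq:embed} are now isomorphisms. For each $s \in S$ we can
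therefore choose $h_s \in \Lambda_s$ whose restriction to $\Gamma$ has pole
order exactly $s$. The coefficients of the expansion of $h_s$ in $t$ are
holomorphic in $\varepsilon$, and the leading one is nonzero at
$\varepsilon = 0$. Each vector of the basis \eqref{Eq:basis} is obtained from
finitely many of the $h_s$ by dividing by leading coefficients and
eliminating terms. So $\gamma_{s,j}(Y_\varepsilon,t)$ tends to
$\gamma_{s,j}(W)$ as $\varepsilon \to 0$, and this proves (2).
\end{proof}

As a by-product we recover the general Weierstrass semigroups of the
components of $\G_g$, which were first determined by Bullock \cite{eB13}.

\begin{corollary}\label{C:components}
The general members of the three components of $\G_g$ have Weierstrass
semigroups $\langle 2, 2g+1 \rangle$, $\Sodd$ and $\Seven$. The closure of
the second component contains the curve $(Y,p)$ of the odd case, and the
closure of the third contains that of the even case.
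\end{corollary}

\begin{proof}
By Proposition~\ref{P:BCGGM}, each curve $(Y,p)$ lies in the closure of some
component. Apply Lemma~\ref{L:limit}(1) to a dense open subset of that
component on which the semigroup is constant. For $g \geq 4$ the three
semigroups in the statement are distinct, so by Theorem~\ref{T:KZ} they
account for all the components.
\end{proof}

\section{Fano manifolds of degree one}\label{S:main}

We can now prove the classification.

\begin{theorem}\label{T:main}
Let $(X,L)$ be a polarized manifold of dimension $n \geq 3$ and sectional
genus $g$ with $L^n = \Delta(X,L) = 1$. The following conditions are
equivalent.
\begin{enumerate}
    \item The manifold $X$ is Fano.
    \item We have $n \geq 2g$.
    \item There is a complete intersection numerical semigroup $S$ of genus
    $g$, with $1 \leq g \leq n/2$, such that $(X,L)$ is isomorphic to a
    member
    \[
        X_{d_1, \ldots, d_r} \subseteq \PP(1^n, w_0, \ldots, w_r)
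    \]
    of the family $\X(S,n)$, polarized by $\Oh(1)$.
\end{enumerate}
When they hold, $S$ is the Weierstrass semigroup of every $(C_a,p)$, we have
$\Pic X = \ZZ L$, and $X$ has index $n+1-2g$.
\end{theorem}

\begin{proof}
Condition (1) implies (2) by \eqref{Eq:KL}, condition (2) implies (1) by
Proposition~\ref{P:ring}, and (3) includes (2). Assume (2), and let $S$ be
the semigroup of $X$. By Propositions~\ref{P:ring} and~\ref{P:family}, all
that remains is to show that $S$ is a complete intersection. Suppose that it
is not. Since $S$ is symmetric, Remark~\ref{R:small} gives $g \geq 4$.

The nonsingular curves $(C_a,p)$ define a morphism from a dense open subset
of $\PP^{n-1}$ to $\G_g$. Its fibers are finite by
Corollary~\ref{C:finite}(2), so $n-1 \leq 2g-1$ by Theorem~\ref{T:KZ}. Hence
$n = 2g$, and the image contains a dense open subset $Z$ of a component of
$\G_g$. Every curve in $Z$ has semigroup $S$.

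The semigroup $\langle 2, 2g+1 \rangle$ is a complete intersection, so
Corollary~\ref{C:components} shows that $S$ is $\Sodd$ or $\Seven$. Let $m$,
$W$ and $(Y,p)$ be given by the corresponding case of
Construction~\ref{Co:limit}. If $m \leq 4$, then $S$ is one of
$\langle 4,5,6 \rangle$, $\langle 3,5 \rangle$ and $\langle 4,6,7 \rangle$.
These are complete intersections by Remark~\ref{R:small}. Thus $m \geq 5$.

By Corollary~\ref{C:components} the closure of $Z$ contains $(Y,p)$.
Lemma~\ref{L:limit}(2) and Proposition~\ref{P:poly} now give points
$a_l \in \CC^n$ such that $P(a_l)$ converges entry by entry to $\gamma(W)$.
The finite morphism of Corollary~\ref{C:finite}(1) is proper, so a
subsequence of the $a_l$ converges to some $a \in \CC^n$. We then have
\[
    P(a) = \gamma(W).
\]
If $a = 0$, then $W = \CC[S]$. This is impossible, because the curve
$\Spec \CC[S]$ is unibranch while $\Spec W$ has a point with $m$ branches. If
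$a \neq 0$, then $\Spec W \cong C_a \setminus \{p\}$. This is also
impossible, because $C_a$ is a local complete intersection by
Lemma~\ref{L:curves} while $\Spec W$ is not, by Lemma~\ref{L:W}. Therefore
$S$ is a complete intersection.
\end{proof}

\begin{corollary}\label{C:main}
Let $n \geq 3$. The assignment $S \mapsto \X(S,n)$ is a bijection from the
set of complete intersection numerical semigroups of genus
$1 \leq g \leq n/2$ to the set of deformation families of polarized Fano
manifolds $(X,L)$ of dimension $n$ with $L^n = \Delta(X,L) = 1$.
\end{corollary}

\begin{proof}
By Proposition~\ref{P:family} and Theorem~\ref{T:main}, each $\X(S,n)$ is a
nonempty irreducible family of such manifolds, and every such manifold occurs
in one of these families. Kodaira vanishing and Proposition~\ref{P:ring}(3)
give
\[
    \sum_{k \geq 0} \chi(X,kL)\, T^k = (1-T)^{-n} \sum_{s \in S} T^s.
\]
So the Hilbert polynomial determines $S$, and members of different families
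are not deformation equivalent.
\end{proof}

\section{Final remarks}\label{S:final}

The manifolds in Construction~\ref{Co:family} are not themselves new. Those
with $S = \langle 2, 2g+1 \rangle$ appear in \cite{tF84}, and nonsingular Fano
weighted complete intersections have been tabulated through dimension ten
(see \cite{WCI26}). The content of Theorem~\ref{T:main} is that there are no
others. The principle that extensions of a fixed curve to higher dimensions
are governed by graded deformation theory is also well known (see
\cite{hP74, mR90}). In our setting it applies with an explicit bound, which
reaches exactly the Fano range once the case of index one is added.

Outside that range the section ring need not be a complete intersection,
even when it is Gorenstein.

\begin{example}\label{E:pfaffian}
The semigroup $S = \langle 5,6,7,8 \rangle$ is symmetric of genus five. If we
index the variables by their degrees, then the ideal of $\CC[S]$ is minimally
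generated by the five $4 \times 4$ Pfaffians of the skew-symmetric
$5 \times 5$ matrix whose entries above the diagonal are
\[
    \begin{pmatrix}
        0 & y_5 & y_6 & y_7 \\
          & y_6 & y_7 & y_8 \\
          &     & y_8 & 0 \\
          &     &     & -y_5^2
    \end{pmatrix},
    \quad \text{with degrees} \quad
    \begin{pmatrix}
        4 & 5 & 6 & 7 \\
          & 6 & 7 & 8 \\
          &   & 8 & 9 \\
          &   &   & 10
    \end{pmatrix}.
\]
Let $3 \leq n \leq 6$, and add to each entry a general form of the indicated
degree in $x_1, \ldots, x_n$. The new Pfaffians define a ring $A$ with
$A/(x) = \CC[S]$, and $A$ is Gorenstein of dimension $n+1$ by \cite{BE77}.
Consider the open subset of $\PP(1^n,5,6,7,8)$ where some $x_i \neq 0$. There
the matrix is a general section of a globally generated bundle of rank ten.
It vanishes nowhere, because $n+3 < 10$, so by generic smoothness the locus
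where it has rank two is nonsingular. Lemma~\ref{L:converse} shows that
$\Proj A$ has type $(n,5)$. Its section ring $A$ is not a complete
intersection.
\end{example}

Both Example~\ref{E:sharp} and Example~\ref{E:pfaffian} stop at $n = g+1$.
This suggests asking whether every manifold of type $(n,g)$ with
$n \geq g+2$ belongs to one of the families $\X(S,n)$. We do not know the
answer for $g+2 \leq n \leq 2g-1$.

\appendix
\section{The families of dimension at most fifteen}\label{S:data}

All complete intersection semigroups can be listed recursively by the gluing
construction of Delorme \cite{cD76}. For $g \leq 7$ this is easily done by
hand. The least positive element of a complete intersection semigroup with
$r+1$ generators is at least $2^r$, and that of a symmetric semigroup of
genus $g \geq 2$ is at most $g$. So there are at most three generators. With
two generators $a$ and $b$ we have $2g = (a-1)(b-1)$ and one relation, of
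degree $ab$. With three generators, Herzog \cite{jH70} shows that
$S = \langle da, db, c \rangle$, where $a, b, d \geq 2$,
$\gcd(a,b) = \gcd(c,d) = 1$ and
$c \in \langle a,b \rangle \setminus \{a,b\}$. The relations then have
degrees $dab$ and $dc$, and
\[
    2g = d(a-1)(b-1) + (d-1)(c-1).
\]

In the table, an entry $(w_0, \ldots, w_r \mid d_1, \ldots, d_r)$ stands for
the family $X_{d_1, \ldots, d_r} \subseteq \PP(1^n, w_0, \ldots, w_r)$. The
Fano families of dimension $3 \leq n \leq 15$ are those in the rows with
$2g \leq n$.

\[
\begin{array}{c|l}
    g & \text{families} \\ \hline
    1 & (2,3 \mid 6) \\
    2 & (2,5 \mid 10) \\
    3 & (2,7 \mid 14),\ (3,4 \mid 12) \\
    4 & (2,9 \mid 18),\ (3,5 \mid 15),\ (4,5,6 \mid 10,12) \\
    5 & (2,11 \mid 22),\ (4,6,7 \mid 12,14) \\
    6 & (2,13 \mid 26),\ (3,7 \mid 21),\ (4,5 \mid 20),\
        (4,6,9 \mid 12,18) \\
    7 & (2,15 \mid 30),\ (3,8 \mid 24),\ (4,6,11 \mid 12,22), \\
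      & (4,7,10 \mid 14,20),\ (5,6,9 \mid 15,18)
\end{array}
\]

\end{document}
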